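\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Prob}{{\bf P}}
\DeclareMathOperator{\E}{{\bf E}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp bounds for the drift in terms of joint minimal displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a finite symmetric set of isometries of a $\delta$-hyperbolic space whose joint minimal displacement $L$ exceeds a fixed multiple of $\delta$. We prove that the simple random walk driven by $U$ has drift comparable to $L^2/(L+W)$, where $W$ is the supremum of the lengths of almost invariant segments. The constants depend only on $\#U$, and no acylindricity is assumed. For weakly acylindrical actions this gives a sharp form of a theorem of Fujiwara and Tanaka.

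For discrete groups acting on pinched Hadamard manifolds, the gap at zero in the drifts of walks with $m$ generators has order $(\log m)/m$ in dimensions two and three, and $1/m$ in higher dimensions. We also answer both questions of Fujiwara and Tanaka on large generating sets.
\end{abstract}

\section{Introduction}

Throughout, $(X,d)$ is a $\delta$-hyperbolic geodesic space, and all measures are countably supported. A probability measure $\mu$ on $\Isom(X)$ drives the random walk $w_n=g_1\cdots g_n$, whose steps are independent with law $\mu$. If $\mu$ has a finite first moment, its {\bf drift} is
\[
\ell(\mu):=\lim_{n\to\infty}\frac1n\E d(o,w_no),\qquad o\in X.
\]
For a finite set $U\subset\Isom(X)$, we write $\mu_U$ for the uniform measure on $U$, and
\[
L(U):=\inf_{x\in X}\max_{u\in U}d(x,ux)
\]
for the {\bf joint minimal displacement} studied in \cite{BF}.

Non-elementary walks have positive drift \cite{MT,G}. A lower bound proportional to $L(U)$ was found in \cite{AGG} for surface groups acting on $\HH^2$. Fujiwara and Tanaka \cite{FT} proved such a bound, with an explicit constant, for weakly acylindrical actions. In this paper we determine the order of that constant, and we identify the geometric quantity that replaces weak acylindricity for an arbitrary action.

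\subsection{Main results}

Consider all $n$-dimensional Hadamard manifolds $X$ with sectional curvature in $[-a^2,-1]$, and all symmetric sets $U\subset\Isom(X)$ with $\#U=m$ that generate a discrete group which is not virtually nilpotent. Let $\kappa(n,a,m)$ and $c(n,a,m)$ be the infima of $\ell(\mu_U)/L(U)$ and of $\ell(\mu_U)$, respectively.

By \cite[Corollaries 7.8 and 7.10]{FT}, both numbers are at least a constant times $m^{-2M}$, for a large integer $M=M(n,a)$. Questions 7.9 and 7.12 of \cite{FT} ask whether they stay away from zero as $m\to\infty$. They do not, and we find their exact orders.

\begin{thm}\label{thm.Hn}
Let $n\ge2$, $a\ge1$ and $m\ge6$. Up to multiplicative constants depending only on $n$ and $a$,
\[
\kappa(n,a,m)\asymp\frac1m,\qquad
c(n,a,m)\asymp\begin{cases}(\log m)/m&\text{if $n=2,3$},\\ 1/m&\text{if $n\ge4$}.\end{cases}
\]
\end{thm}

\subsection{The general theorem}

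Call a pair $\{x,y\}$ of distinct points {\bf almost $U$-invariant} if each $u\in U$ maps it into its closed $d(x,y)/100$-neighborhood. The {\bf width} $W(U)\in[0,\infty]$ is the supremum of $d(x,y)$ over these pairs, and is zero if there are none. Let $K_0\ge4000$ be the absolute constant of \cite{FT}, recalled in Section \ref{sec.L}.

\begin{thm}\label{thm.general}
Let $U\subset\Isom(X)$ be finite and symmetric, with $1\in U$ and $L(U)>K_0\delta$.
\begin{enumerate}[(1)]
\item If $\mu$ has a finite first moment and $\min_{u\in U}\mu^{*q}(u)\ge\theta$, then
\[
\ell(\mu)\ge10^{-15}\,\frac{\theta}{q}\cdot\frac{L(U)^2}{L(U)+W(U)}.
\]
\item If $\mu$ is symmetric and supported in $U$, then, with $C$ an absolute constant,
\[
\ell(\mu)\le C\,\frac{L(U)^2}{L(U)+W(U)}.
\]
\end{enumerate}
\end{thm}

Thus a family of such sets $U$ of bounded size satisfies a uniform bound $\ell(\mu_U)\ge\kappa L(U)$ if and only if $W(U)/L(U)$ is bounded. Weak acylindricity (Section \ref{sec.wa}) is one way to bound this ratio. The next theorem has the same hypotheses as the main theorem \cite[Theorem 7.2]{FT}.

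\begin{thm}\label{thm.wa}
Let $U\subset\Isom(X)$ be finite and symmetric, with $1\in U$ and $L(U^N)\ge K_0\delta+1$. Suppose that $\langle U\rangle$ acts non-elementarily and $\Dc$-weakly acylindrically, and that $\min_{u\in U}\mu^{*q}(u)\ge\theta>0$. Put
\[
\kappa:=\frac{10^{-16}\,\theta^N}{qN(1+\Dc)}.
\]
\begin{enumerate}[(1)]
\item If $\mu$ has a finite first moment, then $\ell(\mu)\ge\kappa L(U^N)\ge\kappa L(U)$.
\item There is $c=c(\delta,\Dc)>0$ such that, with no moment assumption,
\[
\Prob\big(d(x,w_ny)\le10^{-6}\kappa L(U^N)\,n\big)\le3e^{-c\kappa n}
\]
for all $x,y\in X$ and $n\ge1$.
\end{enumerate}
\end{thm}

The constant in \cite{FT} is $\theta^{2M}/(16qM)$, where the integer $M$ produced by the proof is at least $N^4(1+\Dc)^2$. For $N=1$, our constant has the optimal order in $\theta$, $q$ and $\Dc$ simultaneously (Proposition \ref{prop.sharp1}). One might hope for a bound linear in $\theta$ for every $N$. This is false: the exponent of $\theta$ must grow linearly with $N$ (Proposition \ref{prop.sharp2}). We do not determine the best coefficient of $N$ in that exponent, or the best $c(\delta,\Dc)$.

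\subsection{Applications}

A bound on orbit growth does make the estimate linear in $\theta$ for every $N$ (Proposition \ref{prop.growth}). Here are the two main cases.

\begin{thm}\label{thm.linear}
Let $G$ be either
\begin{enumerate}[(a)]
\item a discrete group of isometries of an $n$-dimensional Hadamard manifold with curvature in $[-a^2,-1]$, or
\item a group acting on its Cayley graph for a symmetric generating set of size $m_0$, the graph being $\delta$-hyperbolic.
\end{enumerate}
Let $U\subset G$ be a finite symmetric set with $\langle U\rangle$ not virtually nilpotent. If $\mu$ is a probability measure on $G$ with a finite first moment and $\min_{u\in U}\mu^{*q}(u)\ge\theta$, then
\[
\ell(\mu)\ge c\,\frac\theta q\,L(U),
\]
where $c>0$ depends only on $(n,a)$, respectively on $(\delta,m_0)$.
\end{thm}

The method also compares two walks, with no condition on the action.

\begin{thm}\label{thm.compare}
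Let $\mu,\nu$ be probability measures on $\Isom(X)$ with finite first moments. If $\nu$ is symmetric and $\mu\ge p\nu$ with $p>0$, then $\ell(\mu)\ge p\,(\ell(\nu)-18\delta)$.
\end{thm}

\subsection{Key ideas in the proofs}

The argument of \cite{FT} uses Schottky sets \cite{BMSS} and Gou\"ezel's pivotal times \cite{G}. It waits for a long word in $U$ to occur, and this causes the high power of $\theta$. We use instead an invariant concave function of the law of $w_no$. No step of the walk can decrease such a function. It therefore suffices to show that averaging over just two elements of $U$ increases it by a definite amount. The model is the classical use of entropy \cite{KV}. Entropy and spectral gaps control the drift only in the presence of a growth bound; compare \cite[Proposition 6.8]{AS}.

Our function is a sum of two terms. The first comes from the mean distance between two independent samples. On a tree this mean is concave, because the metric has negative type, and the drift can then be studied through cocycles in Hilbert space as in \cite{EO}. A hyperbolic metric has negative type up to an error $O(\delta)$. We prove this by a variant of pivot clustering \cite{ACN}. Clustering was applied to Gromov products in \cite{YG,Y}, following the work of Chatterjee and Sloman \cite{CS} on average tree approximation. The error $O(\delta)$ may be far larger than the gain we seek. The second term, an infimum over pairs of points, detects that smaller gain.

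For the exponential estimate we replace the distance by Haagerup's kernel $e^{-d/\rho}$ \cite{H}. Only there do we use the Schottky sets of \cite{FT}. The expression $L^2/W$ reflects diffusion along a segment of length $W$. The same scaling is known, with precise asymptotics, for balanced products of nearly diagonal $2\times2$ matrices \cite{GG,DSS}.

\medskip
Section \ref{sec.pre} collects basic facts, and Section \ref{sec.width} estimates the width. The concave functions are built in Section \ref{sec.pot}. Section \ref{sec.main} proves Theorems \ref{thm.general} and \ref{thm.wa} and gives the examples. The remaining theorems are proved in Section \ref{sec.app}.

\section{Preliminaries}\label{sec.pre}

We write $\one_x$ for a Dirac mass and $\|\sigma\|:=\sum_x|\sigma(x)|$.

\subsection{Hyperbolic spaces}

Put $(x,y)_z:=\frac12(d(x,z)+d(y,z)-d(x,y))$. Hyperbolicity means that $(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta$ for all points. Equivalently,
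\begin{equation}\label{eq.four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.
\end{equation}
See \cite{GH} for background. Iterating the definition gives
\begin{equation}\label{eq.log}
(x_0,x_n)_z\ge\min_{i<n}(x_i,x_{i+1})_z-\delta\lceil\log_2n\rceil.
\end{equation}
Given $x_1,x_2,x_3$, let $c\in[x_2,x_3]$ be at distance $(x_1,x_3)_{x_2}$ from $x_2$. Applying \eqref{eq.four} to $x_1,c,x_2,x_3$, we get, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq.center}
(x_j,x_k)_{x_i}\le d(x_i,c)\le(x_j,x_k)_{x_i}+2\delta,\qquad(x_i,x_j)_c\le\delta.
\end{equation}

The {\bf translation length} of an isometry is $\tr(g):=\lim_n d(x,g^nx)/n$. It satisfies $d(x,g^nx)\ge n\tr(g)$. We call $g$ {\bf hyperbolic} if $\tr(g)>0$.

\begin{lemma}\label{lemma.stretch}
If $\tr(g)>2\delta$, then for all $x,y\in X$,
\[
\max\{d(x,gy),d(gx,y)\}\ge d(x,y)+\tr(g)-4\delta.
\]
\end{lemma}

\begin{proof}
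Let $d_n:=d(y,g^ny)$. By \eqref{eq.four} for $y,g^{n+1}y,g^{n-1}y,g^ny$,
\[
d_{n+1}\le\max\{d_{n-1},\,d_n+d_2-d_1\}+2\delta.
\]
Hence $\tr(g)\le\max\{0,d_2-d_1\}+2\delta$, and so $d_2-d_1\ge\tr(g)-2\delta$. Now apply \eqref{eq.four} to $x,y,g^{-1}y,gy$.
\end{proof}

\subsection{The joint minimal displacement}\label{sec.L}

By \cite[Theorem 1.4]{BF}, there is an absolute constant $K$ such that, for every finite $U\ni1$, some $g\in U^2$ has $\tr(g)\ge2(L(U)-K\delta)$. As in \cite{FT}, put $K_0:=2K+4000$.

We call $U$ {\bf large} if it is finite and symmetric, $1\in U$, and $L(U)>K_0\delta$. For a large set we write
\[
L:=L(U),\qquad T:=L(U)+W(U),
\]
and we fix an element
\begin{equation}\label{eq.g}
g\in U^2\quad\text{with}\quad L+4000\delta<\tr(g)\le2L.
\end{equation}

\subsection{Exit times}

We freely use the identities $\ell(\mu^{*q})=q\ell(\mu)$ and $\ell((1-p)\one_1+p\mu)=p\ell(\mu)$.

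Fix $o\in X$ and let $\tau_R:=\min\{j:d(o,w_jo)\ge R\}$. Restarting the walk at $\tau_R$, and repeating, cuts it into independent identically distributed {\bf excursions}.

\begin{lemma}\label{lemma.exit}
\begin{enumerate}[(i)]
\item $\Prob(\tau_R\le k)\le2\max_{j\le k}\Prob(d(o,w_jo)\ge R/2)$.
\item If every step moves $o$ by at most $b$, and $\Prob(\tau_R\le k)\le1/2$, then $\ell(\mu)\le(2R+b)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau_R\le k$, then $w_ko$ is at distance at least $R/2$ from $o$ or from $w_{\tau_R}o$. The Markov property gives (i). In (ii), the probability that $j$ excursions are completed by time $k$ is at most $2^{-j}$. Each of them moves $o$ by at most $R+b$, and the unfinished one by at most $R$. So $k\ell(\mu)\le\E d(o,w_ko)\le2R+b$.
\end{proof}

\section{Width and weak acylindricity}\label{sec.width}

\subsection{Weakly acylindrical actions}\label{sec.wa}

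A hyperbolic isometry $g$ has an invariant quasi-axis $\Ax(g)$ \cite[Lemma 2.2]{FT}. In a tree or a pinched Hadamard manifold we take the axis. We need the following property \cite[Lemma 2.4]{FT}: if $x',y'$ are nearest points to $x,y$ on $\Ax(g)$ and $d(x',y')>4000\delta$, then
\begin{equation}\label{eq.rect}
d(x,x')+d(x',y')+d(y',y)\le d(x,y)+8000\delta.
\end{equation}
The action of a group $G$ is {\bf $\Dc$-weakly acylindrical} if the nearest point projection of $h\Ax(g)$ to $\Ax(g)$ has diameter at most $\Dc(1+\tr(g))$ whenever $g\in G$ is hyperbolic and $h\in G$ does not preserve the pair of ends of $\Ax(g)$. This notion is due to Delzant; see \cite[Definition 4.1]{FT}.

Let $U$ be large, and let $\{x,y\}$ be almost $U$-invariant with $r:=d(x,y)$. The element $g$ of \eqref{eq.g} fixes or exchanges $x$ and $y$ up to an error $0.02r$. Hence $g^2$ moves each of them by at most $0.04r$. Since $\tr(g^2)>8000\delta$, inequality \eqref{eq.rect} for $z$ and $g^2z$ gives
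\begin{equation}\label{eq.near}
d(z,\Ax(g))\le0.02r,\quad\text{and thus}\quad d(z,u\Ax(g))\le0.03r,
\end{equation}
for $z\in\{x,y\}$ and $u\in U$.

\begin{lemma}\label{lemma.wa}
Let $U$ be large with $L\ge1$. If $\langle U\rangle$ acts non-elementarily and $\Dc$-weakly acylindrically, then $W(U)\le4\Dc L$.
\end{lemma}

\begin{proof}
Some $u\in U$ does not preserve the pair of ends of $\Ax(g)$. By \eqref{eq.near}, the projection of $u\Ax(g)$ to $\Ax(g)$ comes within $0.08r$ of both $x$ and $y$. Therefore $0.84r\le\Dc(1+2L)\le3\Dc L$.
\end{proof}

\subsection{Discrete groups on Hadamard manifolds}\label{sec.Hn}

In this subsection $X$ is an $n$-dimensional Hadamard manifold with curvature in $[-a^2,-1]$, $\delta$ is the hyperbolicity constant of $\HH^2$, and $G<\Isom(X)$ is discrete. We use the following facts.
\begin{itemize}
\item There is $\e=\e(n,a)>0$ such that the elements of $G$ moving a given point by less than $\e$ generate a virtually nilpotent group (the Margulis lemma \cite{BGS}).
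\item An infinite virtually nilpotent subgroup of $G$ has one or two limit points, and its infinite subgroups have the same limit set. Two hyperbolic elements of $G$ with a common fixed point at infinity have the same axis \cite[Section 3]{B}.
\item There is $N=N(n,a)$ such that $L(U^N)\ge K_0\delta+1$ for each finite $U\subset G$ with $1\in U$ and $\langle U\rangle$ not virtually nilpotent \cite[Lemma 3.5]{FT}.
\end{itemize}
Lemma \ref{lemma.widthHn} below would also follow from \cite[Proposition 4.3]{FT}. That result is quoted there from a manuscript in preparation, so we include a proof.

\begin{lemma}\label{lemma.margulis}
Let $g,c\in G$ with $g$ hyperbolic, and let $o\in X$. If $c$ moves each of $o,go,\dots,g^{n+2}o$ by less than $\e$, then $c$ preserves $\Ax(g)$.
\end{lemma}

\begin{proof}
The groups $H_k:=\langle g^{-j}cg^j:0\le j\le k\rangle$ are virtually nilpotent for $k\le n+2$.

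Suppose that $H_{n+1}$ is infinite. Then $H_{n+1}$, $g^{-1}H_{n+1}g$ and $H_{n+2}$ have the same finite limit set. It is invariant under $g$ and $c$, so its points are fixed by $g$ and $cgc^{-1}$. These two elements therefore have the same axis.

Suppose that $H_{n+1}$ is finite. The fixed sets $F_0\supset\dots\supset F_{n+1}$ of the groups $H_k$ are non-empty connected complete totally geodesic submanifolds. By dimension, $F_k=F_{k+1}=F_k\cap g^{-1}F_k$ for some $k$, and then $gF_k=F_k$. A non-empty closed convex $g$-invariant set contains $\Ax(g)$. Hence $c$ fixes $\Ax(g)$ pointwise.
\end{proof}

\begin{lemma}\label{lemma.widthHn}
There is $\Lambda=\Lambda(n,a)$ such that $W(U)\le\Lambda L$ for every large $U\subset G$ with $L\ge1$ and $\langle U\rangle$ not virtually nilpotent.
\end{lemma}

\begin{proof}
Take $x,y,r$ as in \eqref{eq.near}, and $u\in U$. Parametrize $\Ax(g)$ by arc length as $\gamma$, in the direction of $g$, so that $\gamma(\pm s)$ lie within $0.05r$ of $u\Ax(g)$ for some $s\ge0.48r$. Since the curvature is at most $-1$, the function $f(t):=\sinh d(\gamma(t),u\Ax(g))$ satisfies $f''\ge f$ where it is positive. Hence, for $|t|\le r/4$,
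\[
f(t)\le\sinh(0.05r)\frac{\cosh(r/4)}{\cosh(0.48r)}\le e^{-0.18r}.
\]
Suppose that $r/L$ is sufficiently large in terms of $n$ and $a$. Then $(n+3)\tr(g)\le r/4$, and $u\Ax(g)$ has an arc length parametrization $\gamma'$ with $d(\gamma(t),\gamma'(t))<\e/2$ for $|t|\le r/4$. Let $h=ug^{\pm1}u^{-1}$ translate $\gamma'$ forwards. Lemma \ref{lemma.margulis} applies to $c=g^{-1}h$ and $o=\gamma(0)$. So $h$ preserves $\Ax(g)$, which means that $u\Ax(g)=\Ax(g)$. As $u$ was arbitrary, $\langle U\rangle$ is virtually cyclic, a contradiction.
\end{proof}

\section{Concave potentials}\label{sec.pot}

For $Y\subset X$, let $\Pc(Y)$ be the set of probability measures on $Y$ with a finite first moment. For $\la\in\Pc(X)$ put
\[
B_\la(x):=\int d(x,z)\,d\la(z).
\]
Let $G<\Isom(X)$ preserve $Y$. A {\bf potential} is a $G$-invariant function $\Theta:\Pc(Y)\to\mathbb R$ that is concave under countable convex combinations. Unless we say otherwise, $Y=X$ and $G=\Isom(X)$. The {\bf gain} of $h\in G$ at $\la$ is
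\[
\nabla_h\Theta(\la):=\Theta\big(\tfrac12(\la+h\la)\big)-\Theta(\la)\ge0.
\]

\begin{lemma}\label{lemma.potential}
Let $U\subset G$ be symmetric with $1\in U$, let $o\in Y$, and let $v,\gamma>0$. Suppose that a potential $\Theta$ satisfies, for all $\la\in\Pc(Y)$,
\[
\Theta(\la)\le vB_\la(o)+{\rm const},\qquad\max_{h\in U^2}\nabla_h\Theta(\la)\ge\gamma.
\]
Then $\ell(\mu)\ge2\theta\gamma/v$ for every probability measure $\mu$ on $G$ with a finite first moment and $\min_U\mu\ge\theta$.
\end{lemma}

\begin{proof}
Given $\la$, choose $h=u_1^{-1}u_2$ with $u_i\in U$ and gain at least $\gamma$. Then $u_1\ne u_2$. The measure $\mu*\la$ is a convex combination of translates of $\la$ and of $\frac12(u_1\la+u_2\la)$, the latter with weight $2\theta$. So $\Theta(\mu*\la)\ge\Theta(\la)+2\theta\gamma$. Iterating from $\one_o$ gives $v\E d(o,w_no)\ge2\theta\gamma n-{\rm const}$.
\end{proof}

\subsection{Negative type up to an additive error}

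\begin{lemma}\label{lemma.cluster}
For every finite signed measure $\sigma$ on $X$, $o\in X$ and $t\in\mathbb R$,
\[
\sigma^{\otimes2}\{(x,y)_o>t\}\ge-3\,|\sigma|^{\otimes2}\{t-\delta<(x,y)_o\le t\}.
\]
\end{lemma}

\begin{proof}
We may assume that the support is finite. Call $x,y$ neighbors if $(x,y)_o>t$. Points with $d(o,x)\le t$ have no neighbors, and we discard them. Every other point is its own neighbor. We divide the points into clusters as follows. Let $\mathcal N(x)$ be the set of neighbors of $x$ among the remaining points. Choose a remaining point $z$ maximizing $|\sigma|(\mathcal N(z))$, remove the cluster $C:=\mathcal N(z)$, and repeat.

Let $b$ be the $|\sigma|^{\otimes2}$-mass of ordered pairs of non-neighbors lying in a common cluster. By hyperbolicity, these pairs satisfy $t-\delta<(x,y)_o\le t$. When $C$ is chosen, maximality gives
\[
|\sigma|(\mathcal N(x)\setminus C)\le|\sigma|(C\setminus\mathcal N(x))\qquad(x\in C).
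\]
So the ordered pairs of neighbors in different clusters have mass at most $2b$. The left side of the claim is therefore at least $\sum_C\sigma(C)^2-3b\ge-3b$.
\end{proof}

Suppose that $\sigma$ has total mass zero and a finite first moment. Integrating Lemma \ref{lemma.cluster} over $t\ge0$ gives
\begin{equation}\label{eq.neg}
Q(\sigma):=-\frac12\iint d(x,y)\,d\sigma\,d\sigma=\iint(x,y)_o\,d\sigma\,d\sigma\ge-3\delta\|\sigma\|^2.
\end{equation}
For $\la\in\Pc(X)$ let $V(\la):=\frac12\iint d(x,y)\,d\la\,d\la$. For a convex combination $\la=\sum p_i\la_i$, expanding the square gives
\begin{equation}\label{eq.mix}
V(\la)=\sum_ip_iV(\la_i)+\frac12\sum_{i,j}p_ip_jQ(\la_i-\la_j).
\end{equation}
Let $\widehat V(\la)$ be the supremum of $\sum p_iV(\la_i)$ over all countable convex decompositions of $\la$. By construction $\widehat V$ is a potential. By \eqref{eq.neg} and \eqref{eq.mix},
\begin{equation}\label{eq.V}
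V(\la)\le\widehat V(\la)\le V(\la)+6\delta\le B_\la(o)+6\delta.
\end{equation}

\begin{lemma}\label{lemma.V}
Let $u\in\Isom(X)$, $\la\in\Pc(X)$ and $f:=B_\la-B_{u\la}$. For all $x,y\in X$,
\[
f(x)-f(y)\le\tfrac1{18}d(x,y)+72\nabla_u\widehat V(\la)+684\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.mix} and \eqref{eq.V}, $Q(\la-u\la)\le4\nabla_u\widehat V(\la)+24\delta$. Apply \eqref{eq.neg} to $\sigma=\la-u\la+\frac1{18}(\one_x-\one_y)$. This gives
\[
Q(\la-u\la)-\frac{f(x)-f(y)}{18}+\frac{d(x,y)}{18^2}\ge-14\delta,
\]
and the claim follows.
\end{proof}

\subsection{Central points}

For the rest of this section, $U$ is large and $T<\infty$. We say that $x$ is {\bf $(\beta,t)$-central} for $\la$ if
\[
B_\la(x)\le B_\la(z)+\beta d(x,z)+t\qquad\text{for all $z\in X$}.
\]
The width enters the lower bound only through the next lemma.

\begin{lemma}\label{lemma.central}
Suppose that for every $u\in U$ the function $f=B_\la-B_{u\la}$ satisfies
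\begin{equation}\label{eq.slow}
f(z)-f(z')\le\tfrac1{18}d(z,z')+L\qquad(z,z'\in X).
\end{equation}
Then any two $(\frac1{18},4T)$-central points $x,y$ for $\la$ satisfy $d(x,y)\le10^6T$.
\end{lemma}

\begin{proof}
If $z$ is $(\beta,t)$-central for $\la$, then so is $uz$ for $u\la$. By \eqref{eq.slow}, $uz$ is then $(\beta+\frac1{18},t+L)$-central for $\la$. Hence all points of $U^2x$ are $(\frac16,6T)$-central for $\la$.

We claim that among any three points $x_1,x_2,x_3\in U^2x$, two are within $100T$ of each other. Take $c$ as in \eqref{eq.center}, and put $h_i:=d(x_i,c)$ and $h:=\min h_i$. For each $z$, at most one index $i$ has $(x_i,z)_c>2\delta$. If $h>0$, it follows that
\[
\sum_{i=1}^3\frac{d(x_i,z)-d(c,z)}{h_i}=3-2\sum_{i=1}^3\frac{(x_i,z)_c}{h_i}\ge1-\frac{8\delta}h.
\]
By centrality, the $\la$-integral of the left side is at most $\frac12+18T/h$. So $h\le36T+16\delta$.

Choose $o$ with $d(o,uo)\le2L$ for all $u\in U$. The distances $d(o,x_i)$ differ by at most $8L$. After relabeling we have $(x_2,x_3)_{x_1}\le h$ by \eqref{eq.center}, and $(x_2,o)_{x_1}\le h+\delta$ by hyperbolicity. Thus $d(x_1,x_2)\le2(h+\delta)+8L\le100T$, proving the claim.

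Suppose that $d(x,ux)>10^4T$ for some $u\in U$. By the claim, $U^2x$ lies within $100T$ of $\{x,ux\}$. This pair is then almost $U$-invariant, contrary to $W(U)\le T$. So each $u\in U$ moves $x$ by at most $10^4T$, and likewise $y$. If $d(x,y)>10^6T$, then $\{x,y\}$ is almost $U$-invariant, which is again impossible.
\end{proof}

\subsection{A potential defined by pairs of points}

Put
\[
\alpha:=\frac1{2\cdot10^6},\qquad\gamma:=\frac{\alpha^2L^2}{100T}\le\frac{\alpha L}{100},\qquad
\omega(t):=\begin{cases}t^2/(16T)&|t|\le4T,\\ |t|/2-T&|t|\ge4T.\end{cases}
\]
The function $\omega$ is convex and $\frac12$-Lipschitz. Define
\begin{align*}
\Gamma_\la(x,y)&:=B_\la(x)+B_\la(y)-\omega\big(B_\la(x)-B_\la(y)\big)-\min\{\alpha d(x,y),T\},\\
\Phi(\la)&:=\inf_{x,y\in X}\Gamma_\la(x,y).
\end{align*}
Each $\Gamma_\la(x,y)$ is concave in $\la$, so $\Phi$ is a potential. With $b:=\inf B_\la$, we have
\begin{equation}\label{eq.Phi}
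\Phi(\la)\le2b,\qquad\Gamma_\la(x,y)\ge2b+\tfrac12\big(\max\{B_\la(x),B_\la(y)\}-b\big)-T.
\end{equation}

\begin{lemma}\label{lemma.Phi}
Let $g$ be as in \eqref{eq.g}. If $\nabla_g\Phi(\la)<\gamma$, then $\la$ has two $(0,4T)$-central points at distance greater than $10^6T$.
\end{lemma}

\begin{proof}
Write $B,\Gamma,\Phi$ for $B_\la,\Gamma_\la,\Phi(\la)$. Choose $x,y$ with $\Gamma_{(\la+g\la)/2}(x,y)<\Phi+\gamma$. Put
\[
x':=g^{-1}x,\quad y':=g^{-1}y,\quad s:=B(x)-B(y),\quad s':=B(x')-B(y').
\]
Since $B_{g\la}(x)=B(x')$ and $B_{g\la}(y)=B(y')$,
\[
\Gamma_{(\la+g\la)/2}(x,y)=\frac{\Gamma(x,y)+\Gamma(x',y')}2+J,\quad
J:=\frac{\omega(s)+\omega(s')}2-\omega\Big(\frac{s+s'}2\Big)\ge0.
\]
Hence $J<\gamma$, and both $\Gamma(x,y)$ and $\Gamma(x',y')$ lie in $[\Phi,\Phi+2\gamma)$. As $2\gamma\le T$, \eqref{eq.Phi} shows that $B\le b+4T$ at all four points. In particular $x,y$ are $(0,4T)$-central, and $|s|,|s'|\le4T$. Therefore $J=(s-s')^2/(64T)$, which gives
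\[
|s-s'|\le8\sqrt{T\gamma}=0.8\alpha L.
\]
Comparing $\Gamma(x,y)$ with $\Gamma(x',y')$, we see that $B(x)+B(y)$ and $B(x')+B(y')$ differ by at most $2\gamma+0.4\alpha L$. Together these bounds give
\[
|B(x)-B(x')|\le0.61\alpha L,\qquad|B(y)-B(y')|\le0.61\alpha L.
\]

Suppose that $d(x,y)\le10^6T$, so that $\alpha(d(x,y)+L)\le T$. By Lemma \ref{lemma.stretch}, one of the pairs $(x,y')$ and $(x',y)$ is at distance at least $d(x,y)+L$. The value of $\Gamma$ on that pair is at most
\[
\Gamma(x,y)+\tfrac32\cdot0.61\alpha L-\alpha L<\Phi+(0.02+0.915-1)\alpha L<\Phi.
\]
This contradicts the definition of $\Phi$.
\end{proof}

\section{Main results: sharp bounds for drifts}\label{sec.main}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm.general} (1)]
We may assume $T<\infty$. The potential $\Theta:=\widehat V+\Phi$ satisfies $\Theta(\la)\le3B_\la(o)+6\delta$. Suppose that for some $\la$ we have $\nabla_h\Theta(\la)<\gamma$ for all $h\in U^2$. Gains are non-negative, so the same holds for $\widehat V$ and for $\Phi$. Since $72\gamma+684\delta\le L$, Lemma \ref{lemma.V} gives \eqref{eq.slow}. Now Lemmas \ref{lemma.central} and \ref{lemma.Phi} contradict each other.

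Lemma \ref{lemma.potential} therefore applies to $\mu^{*q}$, and
\[
q\ell(\mu)\ge\frac{2\theta\gamma}3=\frac{\theta L^2}{6\cdot10^{14}\,T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wa} (1)]
The set $U^N$ is large, and $\mu^{*qN}\ge\theta^N$ on it. By Lemma \ref{lemma.wa}, $L(U^N)+W(U^N)\le4(1+\Dc)L(U^N)$. Apply Theorem \ref{thm.general} (1).
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm.general} (2)]
All implied constants here are absolute. We always have $\ell(\mu)\le L$. So it suffices to prove $\ell(\mu)=O(L^2/r)$ when $\{x,y\}$ is almost $U$-invariant, $r=d(x,y)$, and $r/L$ exceeds a large absolute constant. Parametrize $I=[x,y]$ by arc length as $\xi:[-r/2,r/2]\to X$.

\smallskip\noindent{\it Step 1: the basepoint.}
For $u\in U$, the endpoints of $uI$ are within $r/100$ of those of $I$. Since quadrilaterals are thin, there are $\epsilon_u=\pm1$ and $|s_u|\le r/50$ with
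\[
d\big(u\xi(t),\xi(\epsilon_ut+s_u)\big)=O(\delta)\qquad(|t|\le0.4r).
\]
Choose $o'$ moved by at most $2L$ by all $u\in U$, and let $\xi(t_0)$ be a nearest point to $o'$ on $I$. Then $d(o',\xi(t))=d(o',I)+|t-t_0|+O(\delta)$. It follows that
\[
|\epsilon_ut+s_u-t_0|=|t-t_0|+O(L)\qquad(|t|\le0.4r).
\]
If $\epsilon_u=1$, take $t=\pm0.4r$ with $tt_0\le0$ to get $s_u=O(L)$. If $\epsilon_u=-1$, take $t=s_u/2+r/4$ to get $t_0=s_u/2+O(L)$. Put $o:=\xi(0)$ if all $\epsilon_u$ equal $1$, and $o:=\xi(t_0)$ otherwise. Then $d(o,uo)=O(L)$ for all $u\in U$, and $o$ is at distance at least $0.48r$ from $x$ and $y$.

\smallskip\noindent{\it Step 2: the walk follows $I$.}
Let $E_n$ be the event that $\{w_io:0\le i\le n\}$ has diameter at most $r/10$. We claim that on $E_n$, if $n\le(r/L)^2$, the point $z:=w_no$ is within $4\delta$ of $I$.

Label the endpoints $x_i,y_i$ of $w_iI$ so that $x_0=x$ and consecutive points of each sequence are within $r/100$. All of them are at distance at least $0.38r$ from $z$. By \eqref{eq.log}, both $(x,x_n)_z$ and $(y,y_n)_z$ are at least $r/3-\delta\lceil\log_2n\rceil>2\delta$. Since $(x_n,y_n)_z=0$, hyperbolicity forces $(x,y)_z\le2\delta$. The claim follows from \eqref{eq.center}.

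\smallskip\noindent{\it Step 3: diffusion.}
Put $a_n:=\E[d(o,w_no)^2;E_n]^{1/2}$. Then $a_1=O(L)$ and $a_{n+k}\le a_n+a_k$. Let $n\le(r/L)^2$, and let $Z$ be the signed distance along $I$ from $o$ to a nearest point to $w_no$. As $\mu$ is symmetric, the paths $(w_n^{-1}w_{n-i})_{i\le n}$ and $(w_n^{-1}w_{n+i})_{i\le n}$ are independent copies of the walk. Let $(Z',E')$ and $(Z'',E'')$ be the corresponding copies of $(Z,E_n)$. Then $E_{2n}\subset E'\cap E''$, and on this event $d(o,w_{2n}o)\le|Z'-Z''|+8\delta$ by Step 2. Moreover,
\[
\E[(Z'-Z'')^2;E'\cap E'']\le2\E[Z^2;E_n]-2\E[Z;E_n]^2\le2(a_n+4\delta)^2.
\]
Thus $a_{2n}\le\sqrt2\,a_n+O(\delta)$. Induction over powers of two, followed by binary expansion, gives $a_n=O(L\sqrt n)$ for all $n\le(r/L)^2$.

\smallskip\noindent{\it Step 4: the exit time.}
Put $R:=r/1000$, so that each step moves $o$ by at most $R$. Let $k:=\lfloor c(r/L)^2\rfloor$ with $c$ a small absolute constant. We claim that $\Prob(\tau_R\le k)\le1/2$.

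If not, let $n\le k$ be least with $\Prob(\tau_R\le n)>1/2$. When $E_n$ fails, at least ten excursions are completed by time $n$, each in at most $n-1$ steps. So $\Prob(E_n^c)\le2^{-10}$. For $j\le n$ and $c$ small, Step 3 gives
\[
\Prob(d(o,w_jo)\ge R/2)\le2^{-10}+4a_j^2/R^2\le1/4.
\]
This contradicts Lemma \ref{lemma.exit} (i). The claim and Lemma \ref{lemma.exit} (ii) now yield $\ell(\mu)\le3R/k=O(L^2/r)$.
\end{proof}

\subsection{Exponential decay}

We prove Theorem \ref{thm.wa} (2). Assume for now that $N=q=1$. By \cite[Lemma 3.3 and Proposition 5.4]{FT}, there are $M=M(\delta,\Dc)$, $o\in X$, $C>0$ and a non-empty set $S\subset U^M$ with the following properties:
\begin{itemize}
\item $d(o,so)\ge20C+100\delta$ for all $s\in S$;
\item for every $x\in X$, each of the inequalities $(so,x)_o\le C$ and $(s^{-1}o,x)_o\le C$ fails for at most $\#S/100$ elements $s\in S$.
\end{itemize}
Let $A\ge1$ be sufficiently large in terms of $M$, and put
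\[
\rho:=AL,\qquad k:=\lceil100A/\kappa\rceil.
\]
Implied constants in this subsection depend only on $M$. For finite signed measures let
\[
\Psi(\sigma,\sigma'):=\iint e^{-d(x,y)/\rho}\,d\sigma(x)\,d\sigma'(y),\qquad\Psi(\sigma):=\Psi(\sigma,\sigma).
\]
Apply Lemma \ref{lemma.cluster} to $e^{-d(o,\cdot)/\rho}\sigma$, and integrate against $(2/\rho)e^{2t/\rho}\,dt$ over $\mathbb R$. The result is
\begin{equation}\label{eq.psd}
\Psi(\sigma)\ge-3(e^{2\delta/\rho}-1)\Psi(|\sigma|)\ge-O(1/A)\Psi(|\sigma|).
\end{equation}
For a probability measure $\la$ on $X$, define
\[
F(\la):=\sup\{\Psi(\la,\la'):\la'\ge0,\ \Psi(\la')\le1\}.
\]
This function is convex and invariant, so convolution never increases it. Applying \eqref{eq.psd} to differences of positive measures normalized by $\Psi=1$, we get
\begin{equation}\label{eq.F}
\Psi(\la)\le F(\la)^2\le(1+O(1/A))\Psi(\la).
\end{equation}
Call $\la$ {\bf slow} if $F(\mu*\la)\ge(1-1/k)F(\la)$.

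\begin{lemma}\label{lemma.slow}
If $\la$ is slow, then $\Psi(\la,\one_{uo})\ge0.888F(\la)$ for all $u\in U$, and $\Psi(\la,\one_z)\le0.53F(\la)$ whenever $d(o,z)\ge10\rho$.
\end{lemma}

\begin{proof}
We have $k\theta\ge A$. By convexity, $F(\frac12(\la+u\la))\ge(1-1/A)F(\la)$ for $u\in U$. So \eqref{eq.F} gives $\Psi(\la-u\la)\le O(1/A)\Psi(\la)$. The identity
\[
\Psi(\la-hh'\la)+\Psi(\la-2h\la+hh'\la)=2\Psi(\la-h\la)+2\Psi(\la-h'\la)
\]
and \eqref{eq.psd} extend this bound to all elements of $U^{2M+2}$. Hence
\begin{equation}\label{eq.inv}
\Psi(\la,h\la)\ge(1-O(1/A))F(\la)^2\qquad(h\in U^{2M+2}).
\end{equation}

Let $s,s'$ be independent and uniform in $S$. Let $\la^s$ be the restriction of $\la$ to $\{x:(s^{-1}o,x)_o>C\}$. Then $\E\Psi(\la^s)\le\E\Psi(\la^s,\la)\le0.01F(\la)^2$.

Suppose that $(so,s'o)_o$, $(s^{-1}o,x)_o$ and $(s'^{-1}o,y)_o$ are all at most $C$. Then $(sx,so)_o$ and $(s'y,s'o)_o$ exceed $C+2\delta$, so $(sx,s'y)_o\le C+2\delta$. Also $d(o,sx)\ge d(o,x)+d(o,so)-2C$, and similarly for $s'y$. It follows that $d(sx,s'y)\ge d(o,x)+d(o,y)$. Thus, on the event $(so,s'o)_o\le C$,
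\[
\Psi(s\la,s'\la)\le\Psi(\la,\one_o)^2+F(\la)\big(\Psi(\la^s)^{1/2}+\Psi(\la^{s'})^{1/2}\big).
\]
The complementary event has probability at most $0.01$, and there we use $\Psi(s\la,s'\la)\le F(\la)^2$. Taking expectations,
\[
\E\Psi(s\la,s'\la)\le\Psi(\la,\one_o)^2+0.21F(\la)^2.
\]
Since $0.888^2<0.79$, \eqref{eq.inv} gives the first assertion for $u=1$. For other $u$, replace $S$ and $o$ by $uSu^{-1}$ and $uo$. The second assertion follows from $\Psi(\la,\one_o+\one_z)\le(2+2e^{-10})^{1/2}F(\la)$.
\end{proof}

\begin{lemma}\label{lemma.contract}
Every probability measure $\la$ on $X$ satisfies $F(\mu^{*2k}*\la)\le0.999F(\la)$.
\end{lemma}

\begin{proof}
Suppose not, and put $\la_i:=\mu^{*i}*\la$. Fewer than $k/2$ of the measures $\la_0,\dots,\la_{2k-1}$ fail to be slow. So for each $j\le k$ there is $i<k$ such that $\la_i$ and $\la_{i+j}$ are both slow. Let $p_j:=\Prob(d(o,w_jo)\ge10\rho)$. By Lemma \ref{lemma.slow},
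\[
0.887F(\la_i)\le\Psi(\la_{i+j},\one_o)=\E\Psi(\la_i,\one_{w_j^{-1}o})\le(1-0.47p_j)F(\la_i).
\]
Thus $p_j\le1/4$, and Lemma \ref{lemma.exit} (i) gives $\Prob(\tau_{20\rho}\le k)\le1/2$.

Replace each step that moves $o$ by more than $40\rho$ with the identity, and call the new step law $\mu'$. The first $k$ steps are unchanged on the event $\tau_{20\rho}>k$. By Lemma \ref{lemma.exit} (ii), $\ell(\mu')\le80\rho/k<\kappa L$. On the other hand, Lemma \ref{lemma.slow} shows that $d(o,uo)<10\rho$ for $u\in U$, so $\min_U\mu'\ge\theta$. This contradicts Theorem \ref{thm.wa} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wa} (2)]
Apply Lemma \ref{lemma.contract} to $U^N$ and $\mu^{*qN}$. Then $\rho=AL(U^N)$, and $k':=qNk$ is at most $101A/\kappa$. Since $F(\one_y)\le2$,
\[
\E e^{-d(x,w_ny)/\rho}\le F(\mu^{*n}*\one_y)\le2\cdot0.999^{\lfloor n/(2k')\rfloor}\le3e^{-2\cdot10^{-6}\kappa n/A}.
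\]
Markov's inequality gives the assertion with $c=10^{-6}/A$.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop.sharp1}
Let $\Dc\ge103$, $q\ge1$ and $0<\theta\le1/16$. There are $X,U,\mu$ satisfying the hypotheses of Theorem \ref{thm.wa}, with $\delta=0$ and $N=1$, such that $\ell(\mu)\le C\theta L(U)/(q\Dc)$. Here $C$ is absolute.
\end{prop}

\begin{proof}
Put $k:=\lfloor\Dc\rfloor-3$. Let $G$ be the HNN extension of $(\mathbb Z/2)^{k+1}=\langle c_0,\dots,c_k\rangle$ with $tc_jt^{-1}=c_{j+1}$ for $j<k$. It acts cocompactly on its $4$-regular Bass--Serre tree $X$, with vertex stabilizers of order $2^{k+1}$. Hence the action is non-elementary. Take $U:=\{1,c_k,t,t^{-1}\}$. The element $c_k$ fixes a segment of length $k$ on the axis of $t$. So $L(U)=1$ and $W(U)\ge k$.

We check that the action is $\Dc$-weakly acylindrical. Suppose that $\Ax(g)\cap h\Ax(g)$ contains $[z,g^{k+3}z]$, with $z$ a vertex. For one choice of sign, $c:=g^{-1}hg^{\pm1}h^{-1}$ fixes $z,\dots,g^{k+2}z$. The $k+3$ groups $H_i:=\langle g^{-j}cg^j:0\le j\le i\rangle$, $i\le k+2$, all fix $z$. So $H_i=H_{i+1}$ for some $i$, and $g$ normalizes $H_i$. The fixed subtree of $H_i$ then contains $\Ax(g)$. Hence $c$ fixes $\Ax(g)$, and $h\Ax(g)=\Ax(g)$, as required.

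Let $p:=8\theta/q$ and $\mu:=(1-p)\one_1+p\mu_U$. On $U$ we have $\mu^{*q}\ge qp(1-p)^{q-1}/4\ge\theta$. By Theorem \ref{thm.general} (2), $\ell(\mu)=p\ell(\mu_U)=O(p/k)$.
\end{proof}

\begin{prop}\label{prop.sharp2}
There are absolute constants $\delta,\Dc,c>0$ with the following property. For all sufficiently large $N$ and all $0<\theta\le1/256$, there are $X,U,\mu$ satisfying the hypotheses of Theorem \ref{thm.wa}, with $q=1$, such that $\ell(\mu)\le\theta^{cN}L(U)$.
\end{prop}

\begin{proof}
Let $G$ be free on $a,b$, with Cayley tree $\mathcal T$, and let $U:=\{1,a^{\pm1},b^{\pm1}\}$. For $k\ge2$, let $X$ be the Cayley graph of $G$ with respect to all non-trivial reduced words that contain neither $a^k$ nor $a^{-k}$.

This set of words is closed under taking non-trivial subwords. So the retraction of $\mathcal T$ onto any segment does not increase the distance $d$ of $X$ between vertices. In particular, $x,y\in G$ are joined by a geodesic of $X$ with all its vertices on $[x,y]_{\mathcal T}$. Splitting one edge of this geodesic gives
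\begin{equation}\label{eq.add}
\max\{d(x,z),\ d(x,z)+d(z,y)-1\}\le d(x,y)
\end{equation}
for each vertex $z\in[x,y]_{\mathcal T}$. Hence $(x,y)_w$ differs by at most $1$ from the distance between $w$ and the median of $x,y,w$ in $\mathcal T$. It follows that $X$ is $\delta$-hyperbolic with $\delta$ independent of $k$.

By \eqref{eq.add}, geodesics of $\mathcal T$ are uniformly close to geodesics of $X$. So if $g$ is hyperbolic on $X$, its axis $A_g$ in $\mathcal T$ is uniformly close to $\Ax(g)$. Again by \eqref{eq.add}, the projections to $A_g$ in $\mathcal T$ and to $\Ax(g)$ in $X$ are uniformly close. Since $G$ acts freely on $\mathcal T$, a translate $hA_g\ne A_g$ projects in $\mathcal T$ into a segment $[z,gz]_{\mathcal T}$ of $A_g$. By \eqref{eq.add}, $d(z,gz)\le\tr(g)+1$. The action on $X$ is therefore $\Dc$-weakly acylindrical with $\Dc$ independent of $k$.

We have $\tr(a)=1/(k-1)$, and the hyperbolic elements $a$ and $bab^{-1}$ have no common end. So the action is non-elementary and $L(U)\ge1/k$. For $k:=\lfloor N/(K_0\delta+1)\rfloor$ we also have $L(U^N)\ge K_0\delta+1$.

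Give $b$ mass $1-4\theta$, and give the other elements of $U$ mass $\theta$ each. If $j$ steps have product $a^{\pm k}$, then $j\ge k$ and at least $(j+k)/2$ of the steps differ from $b$. The distance $d(1,w_n)$ is at most one plus the number of occurrences of $a^{\pm k}$ in the reduced word $w_n$. The walk visits both endpoints of each occurrence, in order. Therefore
\[
\ell(\mu)\le\sum_{j\ge k}\mu^{*j}(\{a^k,a^{-k}\})\le\sum_{j\ge k}2^j(4\theta)^{(j+k)/2}\le2(8\theta)^k.
\]
Thus $\ell(\mu)/L(U)\le2k(8\theta)^k\le(16\theta)^k\le\theta^{k/2}$.
\end{proof}

\section{Applications}\label{sec.app}

\subsection{Comparison of drifts}

\begin{proof}[Proof of Theorem \ref{thm.compare}]
Fix $\la\in\Pc(X)$ and put $a_n:=\int Q(\la-h\la)\,d\nu^{*n}(h)$. Since $Q(\la-h\la)-d(o,ho)$ is bounded in $h$, we have $a_n/n\to\ell(\nu)$. By \eqref{eq.mix} and the symmetry of $\nu$,
\[
V(\nu^{*n}*\la)-V(\la)=\tfrac12a_{2n},\quad\text{and hence}\quad Q(\la-\nu^{*n}*\la)=a_n-\tfrac12a_{2n}.
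\]
So \eqref{eq.neg} gives $a_{2n}/(2n)\le a_n/n+12\delta/n$. Summing over $n=2,4,8,\dots$, we get $\ell(\nu)\le a_2/2+12\delta$. By \eqref{eq.V}, $\widehat V(\nu*\la)-\widehat V(\la)\ge\ell(\nu)-18\delta$. Concavity now gives
\[
\widehat V(\mu*\la)-\widehat V(\la)\ge p\,(\ell(\nu)-18\delta).
\]
Iterate from $\one_o$ and use \eqref{eq.V}.
\end{proof}

\subsection{Actions with bounded orbit growth}

\begin{lemma}\label{lemma.reiter}
If $U$ is large, then $\max_{u\in U}\|\la-u\la\|\ge10^{-8}L/T$ for all $\la\in\Pc(X)$.
\end{lemma}

\begin{proof}
Suppose not. The function $B_\la-B_{\la'}$ is always $\|\la-\la'\|$-Lipschitz, so \eqref{eq.slow} holds. Choose an integer $j$ with $10^6T<jL\le2\cdot10^6T$, and a $(0,4T)$-central point $x$. With $g$ as in \eqref{eq.g}, we have $\|\la-g^j\la\|\le2j\cdot10^{-8}L/T<\frac1{18}$. So $g^jx$ is $(\frac1{18},4T)$-central. But $d(x,g^jx)\ge jL>10^6T$, contrary to Lemma \ref{lemma.central}.
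\end{proof}

\begin{prop}\label{prop.growth}
Let $G<\Isom(X)$ satisfy $\sum_{x\in Go}e^{-vd(o,x)}<\infty$, where $v>0$. Let $U\subset G$ be finite and symmetric, with $1\in U$ and $L(U^N)\ge K_0\delta+1$. Suppose that $W(U^j)\le\Lambda L(U^j)$ whenever $L(U^j)\ge K_0\delta+1$. Then every probability measure $\mu$ on $G$ with a finite first moment and $\min_U\mu^{*q}\ge\theta$ satisfies
\[
\ell(\mu)\ge c\,\frac\theta q\,L(U),\qquad c=c(\delta,\Lambda,N,v)>0.
\]
\end{prop}

\begin{proof}
If $L(U)\ge K_0\delta+1$, use Theorem \ref{thm.general} (1). Otherwise, consider the Shannon entropy $H$ on $\Pc(Go)$. It is a potential, and Gibbs' inequality gives $H(\la)\le vB_\la(o)+{\rm const}$. By Pinsker's inequality, $\nabla_uH(\la)\ge\frac18\|\la-u\la\|^2$. Lemma \ref{lemma.reiter} for $U^N$ and the triangle inequality give
\[
\max_{u\in U}\|\la-u\la\|\ge\eta:=\frac{10^{-8}}{N(1+\Lambda)}.
\]
By Lemma \ref{lemma.potential}, $q\ell(\mu)\ge\theta\eta^2/(4v)$. This suffices, as $L(U)<K_0\delta+1$.
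\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.linear}]
Passing to $U\cup\{1\}$ and $\frac12(\one_1+\mu^{*q})$, we may assume $1\in U$. We verify the hypotheses of Proposition \ref{prop.growth}. In case (a), Section \ref{sec.Hn} provides $N$ and $\Lambda$, and volume comparison allows $v=(n-1)a+1$. In case (b), the hypotheses on $U$ in Theorem \ref{thm.wa} hold with $N$ and $\Dc$ depending only on $\delta$ and $m_0$ \cite[Section 8.1]{FT}. We take $\Lambda=4\Dc$ by Lemma \ref{lemma.wa}, and $v=1+\log m_0$.
\end{proof}

\subsection{The drift gap in pinched negative curvature}

\begin{lemma}\label{lemma.logm}
In the setting of Theorem \ref{thm.Hn} with $n\le3$, we have $L(U)\ge c\log m$ for some $c=c(a)>0$.
\end{lemma}

\begin{proof}
Implied constants depend only on $a$. We may assume $1\in U$. By the Margulis lemma, $L:=L(U)\ge\e$. Choose $o$ moved by at most $2L$ by all $u\in U$. By Section \ref{sec.Hn} and \eqref{eq.g}, there is a hyperbolic $g\in U^{2N}$. Since $\langle U\rangle$ is not virtually cyclic, some conjugate $g'=ugu^{-1}$ with $u\in U$ has a different axis.

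The group $H$ of isometries preserving each of the two axes has order at most $8$. Indeed, a subgroup of index at most $4$ fixes their ends. It contains no hyperbolic element, so it fixes both axes pointwise. Its fixed set then has dimension at least two, hence codimension at most one. So this subgroup has order at most $2$.

Let $Z:=\{g^jo,g'^jo:0\le j\le n+2\}$. The set $UZ$ lies in a ball of radius $O(L)$. By volume comparison, we can partition this ball into $e^{O(L)}$ cells of diameter less than $\e$. Assign to $u\in U$ the list of cells containing the points $uz$, $z\in Z$. There are $e^{O(L)}$ possible lists. If $u_1$ and $u_2$ have the same list, then $u_1^{-1}u_2\in H$ by Lemma \ref{lemma.margulis}. Hence $m\le8e^{O(L)}$, and $\log m=O(L)$ because $L\ge\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Hn}]
Theorem \ref{thm.linear} gives $\ell(\mu_U)\ge cL(U)/m$. With $L(U)\ge\e$ and Lemma \ref{lemma.logm}, this proves all the lower bounds. For the upper bounds we work in $\HH^n$, with $o$ in a totally geodesic plane $\HH^2$. Let $g,h$ freely generate a Schottky group preserving this plane. Recall that $\ell(\mu_U)\le\frac1m\sum_{u\in U}d(o,uo)$.

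First fix a symmetric set $U_0\subset\langle g,h\rangle$ of size $m-2$ containing $g$ and $h$, and let $U:=U_0\cup\{g^{\pm k}\}$. Then $L(U)\ge k\tr(g)$. Letting $k\to\infty$ gives $\kappa(n,a,m)\le2/m$.

Next let $n\ge4$. There is a cyclic group $R$ of $m-4$ rotations that fixes $\HH^2$ pointwise and commutes with $g$ and $h$. For $U:=R\cup\{g^{\pm1},h^{\pm1}\}$ we get $\ell(\mu_U)=O(1/m)$.

Finally, for any $n\ge2$, consider $t:z\mapsto z+1$ and $s:z\mapsto-1/z$ in the modular group, with $o=\sqrt{-1}$. Let $U$ consist of $s$ and a symmetric set of $m-1$ powers $t^j$ with $|j|\le m$, including $t$. The number $J$ of letters $s$ among $m$ steps has mean $1$. The element $w_m$ is a product of these letters, which fix $o$, and $J+1$ powers $t^j$ with $|j|\le m^2$. Since $d(o,t^jo)\le2\log(1+|j|)$, we obtain
\[
\ell(\mu_U)\le\frac1m\E d(o,w_mo)\le\frac{4\log(1+m^2)}m.\qedhere
\]
\end{proof}

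\end{document}
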